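\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\ol{\overline}
\def\ep{\varepsilon}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dispersal competition in time-periodic media]{Nonlocal dispersal competition in time-periodic media: dominance, universality and subharmonic coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the competition system
$$
\partial_tu_k=L_ku_k+u_k\big(a(t,x)-u_1-u_2\big),\qquad k=1,2,
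$$
in a bounded domain, where $a$ is periodic in time and the species differ only in their nonlocal dispersal operators $L_1,L_2$. We prove a dichotomy for every fixed pair of operators. Either one operator dominates the other pointwise, and its species wins in every habitable environment, or the Poincar\'e maps obtained by varying $a$ are dense among \emph{all} continuous maps that preserve the competitive order. The second alternative holds whenever the species differ only in dispersal rate. It also holds for the reaction-diffusion model of Hutson, Mischaikow and Pol\'a\v cik, for any two distinct diffusion rates and in every dimension, including one. Consequently, either species can be the global winner, there can be any number of stable coexistence states whose periods are prescribed multiples of that of $a$, and arbitrary finite-dimensional dynamics occur, up to a small error, on invariant manifolds. Finally, we determine the closure of the set of functions that describe the principal eigenvalue in terms of the nonlocal dispersal rate.
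\end{abstract}

\subjclass[2020]{Primary 45K05, 92D25, 37C65; secondary 35K57}
\keywords{Nonlocal dispersal, evolution of dispersal, Poincar\'e map, subharmonic solution, principal eigenvalue}

\maketitle
\tableofcontents

\section{Introduction and main results}

We consider two competitors that share a seasonal habitat and differ only in the way they move:
\begin{equation}\label{sys}
\partial_tu_k=L_ku_k+u_k\big(a(t,x)-u_1-u_2\big),\qquad t>0,\quad x\in\ol\Om,\quad k=1,2.
\end{equation}
Here $\Om\subset\R^N$, $N\ge1$, is a smooth bounded connected domain, and the \emph{environment} $a$ is $T$-periodic in $t$. The dispersal operators satisfy one of two assumptions.

\begin{itemize}
\item[\bf(H1)] (Nonlocal dispersal.) $L_kw=K_kw-\delta_kw$, where $\delta_k>0$ is a constant and $K_kw(x)=\int_\Om K_k(x,y)w(y)dy$. The kernel $K_k$ is continuous, nonnegative and symmetric on $\ol\Om\times\ol\Om$, and positive on the diagonal.
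\item[\bf(H2)] (Random dispersal.) $L_k=d_k\Delta$ with $d_k>0$ and the Neumann boundary condition.
\end{itemize}

The main example of {\bf(H1)} is the model of Hutson, Martinez, Mischaikow and Vickers \cite{HMMV},
\begin{equation}\label{example}
L_kw(x)=\frac{D_k}{\sigma_k^m}\left[\int_\Om J_{\sigma_k}(x-y)w(y)dy-w(x)\right],\qquad J_\sigma=\sigma^{-N}J(\cdot/\sigma).
\end{equation}
In it, $J$ is a continuous, even, compactly supported probability density with $J(0)>0$, $D_k$ is the \emph{dispersal rate}, $\sigma_k$ is the \emph{dispersal range}, and $m\geq0$ is the cost parameter. Shen and Vo \cite{SV} developed the single-species theory of \eqref{example} in time-periodic media as a first step towards the global dynamics of \eqref{sys}, which they singled out as a major challenge.

When $a$ does not depend on time, the picture is simple. Of two species that differ only in rate, the slower one wins in a heterogeneous habitat \cite{DHMP,HMMV,BL}. More generally, He and Ni \cite{HN} for random dispersal, and Bai and Li \cite{BL} for nonlocal dispersal, showed that the local stability of the two semi-trivial states determines the global dynamics. When $a$ is periodic and space is absent, all solutions of a two-species Lotka--Volterra competition system approach $T$-periodic ones \cite{dMS}.

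Much less is known when $a$ depends on both variables. Under {\bf(H2)}, Hutson, Mischaikow and Pol\'a\v cik \cite{HMP} found three outcomes for suitable environments and rates: the slower species wins, the faster one wins, or the two coexist. Later work has described various asymptotic regimes \cite{BHN,LL,LW}, and sufficient conditions for coexistence or extinction are available for nonlocal systems \cite{NR}. This leaves open which strategies are superior regardless of the environment, and which dynamics are possible for a given pair of strategies. We answer the first question completely, and the second up to arbitrarily small errors.

Let $X=C(\ol\Om)$, and let $X_+$ and $X_{++}$ consist of its nonnegative and its strictly positive elements. Let $\cA_T$ be the set of smooth functions on $\R\times\ol\Om$ that are $T$-periodic in $t$. The \emph{Poincar\'e map} $P_a:u(0)\mapsto u(T)$ of \eqref{sys} preserves $X_+^2$ and $X_{++}^2$. By the comparison principle it also preserves the \emph{competitive order}
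$$
u\preceq v\quad\Longleftrightarrow\quad u_1\le v_1\ \text{ and }\ u_2\ge v_2 .
$$

\begin{definition}
Under {\bf(H1)}, $L_1$ {\rm dominates} $L_2$ if $K_1\ge K_2$ on $\ol\Om\times\ol\Om$ and $\delta_1\le\delta_2$. The operators are {\rm incomparable} if neither dominates the other. Under {\bf(H2)}, they are {\rm incomparable} if $d_1\ne d_2$.
\end{definition}

A dominant species leaves each place no faster than its rival and arrives everywhere at least as fast. This decides the competition.

\begin{thmx}[Dominance]\label{thmA}
Suppose {\bf(H1)}, that $L_1$ dominates $L_2$, and that $L_1\ne L_2$. For every continuous $T$-periodic $a$, one of the following holds.
\begin{enumerate}
\item Each species dies out, even in the absence of the other.
\item For every initial datum in $X_+^2$ with $u_1(0)\not\equiv0$, one has $\liminf_{t\to\infty}\min u_1(t)>0$, and $\|u_2(t)\|_\infty\to0$ exponentially.
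\end{enumerate}
\end{thmx}

Dominance is exceptional. The operators \eqref{example} are incomparable if $\sigma_1=\sigma_2$ and $D_1\ne D_2$. If $\Om-\Om$ contains the supports of $J_{\sigma_1}$ and $J_{\sigma_2}$, then integrating the kernels shows that they are incomparable as soon as they are distinct.

We need a convention on the period. Say that the kernels \emph{cross} if $K_1-K_2$ changes sign, and that they are \emph{ordered} otherwise. In a habitat as large as above, the kernels in \eqref{example} cross when $D_1=D_2$ and $\sigma_1\ne\sigma_2$. A statement holds \emph{for all admissible $T$} if it holds
\begin{itemize}
\item for every $T>0$, under {\bf(H2)} or when the kernels cross;
\item for every $T$ above a threshold, which may depend on the data of the statement, when the kernels are ordered.
\end{itemize}
By rescaling time, a large period is equivalent to a fixed period with both operators multiplied by a large constant.

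Our main result says that, without dominance, the comparison principle is the only restriction on the Poincar\'e map that survives approximation.

\begin{thmx}[Universality]\label{thmB}
Suppose {\bf(H1)} or {\bf(H2)}, and let $L_1,L_2$ be incomparable. For a continuous map $\cF:X_{++}^2\to X_{++}^2$, the following are equivalent.
\begin{enumerate}
\item $\cF$ preserves the competitive order.
\item For every compact $Q\subset X_{++}^2$, every $\ep>0$ and all admissible $T$, there is $a\in\cA_T$ such that
$$
\sup_{u\in Q}\|P_a(u)-\cF(u)\|_\infty<\ep .
$$
\end{enumerate}
\end{thmx}

The domain, the two strategies and the Lotka--Volterra nonlinearity are fixed here. Only one scalar function varies, and both species experience it equally. The threshold on $T$ cannot be removed for ordered kernels: if $K_1\le K_2$, then by comparison $\max(u_1/u_2)$ grows by at most the factor $e^{(\delta_2-\delta_1)T}$ in one period.

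We prove a version of this approximation that includes derivatives, and so obtain results that hold for all time.

\begin{thmx}[Realization of arbitrary dynamics]\label{thmC}
Suppose {\bf(H1)} or {\bf(H2)}, and let $L_1,L_2$ be incomparable. Let $F$ be a smooth diffeomorphism of $\R^n$ such that $F$ and $F^{-1}$ have bounded derivatives of each positive order. Let $V\subset\R^n$ be a closed ball, $r\ge1$ and $\ep>0$. For all admissible $T$ there are $a\in\cA_T$, a diffeomorphism $\tilde F$ with $\|\tilde F-F\|_{C^r}<\ep$, and a $C^r$ embedding $\iota:\R^n\to X^2$ with $\iota(V)\subset X_{++}^2$, such that
$$
P_a\circ\iota=\iota\circ\tilde F\quad\text{on }V.
$$
If $F$ preserves the componentwise order, then $\iota(\R^n)$ can be taken to attract exponentially the orbits that stay near $\iota(V)$.
\end{thmx}

A periodic orbit of $P_a$ of period $n$ is \emph{linearly stable} if the derivative of $P_a^n$ there has spectral radius less than one. Such an orbit attracts an open set of initial data.

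\begin{thmx}[Exclusion, subharmonic coexistence and chaos]\label{thmD}
Suppose {\bf(H1)} or {\bf(H2)}, and let $L_1,L_2$ be incomparable. Let $n_1,\dots,n_l$ be positive integers, not necessarily distinct. For all admissible $T$, each of the following holds on some nonempty subset of $\cA_T$ that is open in the sup norm.
\begin{enumerate}
\item Each species persists when alone, and every nonnegative solution with $u_1(0)\not\equiv0$ satisfies $\liminf_{t\to\infty}\min u_1(t)>0$ and $\|u_2(t)\|_\infty\to0$. The same occurs with the species exchanged.
\item $P_a$ has $l$ distinct linearly stable periodic orbits in $X_{++}^2$, of least periods $n_1,\dots,n_l$.
\item $P_a$ has a compact invariant set in $X_{++}^2$ on which it is conjugate to the full shift on two symbols.
\end{enumerate}
\end{thmx}

Thus no classification like those of \cite{HN,BL} holds in time-periodic media, for any incomparable pair of strategies. To our knowledge, neither several stable coexistence states, nor stable subharmonics, nor chaos were known for \eqref{sys}. Stable subharmonics of other monotone systems were constructed by Tak\'a\v c \cite{Ta}, Dancer and Hess \cite{DH}, and Pol\'a\v cik and Yanagida \cite{PY}. Realization theorems go back to Smale \cite{Sm} for competition among many species, and to Pol\'a\v cik \cite{Po} for scalar parabolic equations. In these works the nonlinearity is designed for the purpose. For smooth compact strongly monotone maps, typical orbits converge to cycles \cite{PT}. So the attraction in Theorem \ref{thmC} cannot be expected for general $F$.

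The same method answers a question in \cite{SV} about one species. Take $\sigma=1$ in \eqref{example}, and let $\Phi_a^D$ be the period map of
$$
w_t=D\left[\int_\Om J(x-y)w(t,y)dy-w\right]+a(t,x)w .
$$
The principal spectrum point is $\lambda_1^D(a)=-T^{-1}\ln\spr(\Phi_a^D)$, where $\spr$ is the spectral radius \cite[Proposition 3.10]{RS}. Shen and Vo asked whether it is monotone in $D$, and expected that it is not. Non-monotonicity is known for random dispersal \cite{HMP} and for patch models \cite{Ka}.

\begin{thmx}[Effects of the dispersal rate]\label{thmE}
The following statements hold.
\begin{enumerate}
\item For every periodic $a$, $D-\lambda_1^D(a)$ is a convex nondecreasing function of $\ln D$.
\item Let $\psi:\R\to\R$ be convex and nondecreasing, let $I\subset(0,\infty)$ be a compact interval, and let $\ep>0$. For all large $T$ there is $a\in\cA_T$ with $|D-\lambda_1^D(a)-\psi(\ln D)|<\ep$ on $I$.
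\item For every $T>0$ and $l\ge1$ there is $a\in\cA_T$ such that $D\mapsto\lambda_1^D(a)$ changes sign at least $l$ times.
\end{enumerate}
\end{thmx}

Let us describe the idea behind Theorem \ref{thmB}. A short intense season multiplies both densities by any prescribed function of $x$. This device is familiar in bilinear control, see e.g. \cite{DPU}. Such seasons confine the populations to finitely many sites and select the routes by which they travel. Incomparability means that each species is favored by some route or by waiting, and we deduce that the two species can be steered independently. Crowding then supplies division. With these operations we build circuits that approximate every order-preserving map, in the spirit of monotone networks \cite{Si}. On an interval, diffusion does not let two signals pass each other, but they can pass if one is carried by each species.

The environments we construct have large amplitude and fine structure. We do not address the following questions.

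\begin{description}
\item[Open problem 1] How large must the oscillation of $a$ be for a stable subharmonic of a given period to exist?
\item[Open problem 2] When the kernels are ordered, do stable subharmonics exist for arbitrarily small $T$?
\end{description}

\textbf{Organization of the paper.} Section \ref{s2} treats pulsed environments, and Section \ref{s3} treats the linear steering problem. Theorem \ref{thmB} is proved in Section \ref{s4}, Theorems \ref{thmA}, \ref{thmC} and \ref{thmD} in Section \ref{s5}, and Theorem \ref{thmE} in Section \ref{s6}.

\section{Pulsed environments}\label{s2}

In this section, we show that the environment can separate dispersal, growth and crowding. For $\tau>0$ and $b\in X_+$, set
$$
E_\tau u=(e^{\tau L_1}u_1,e^{\tau L_2}u_2),\qquad M_bu=(bu_1,bu_2),\qquad S_bu=\frac{u}{1+b(u_1+u_2)}.
$$
A \emph{word} is a finite composition of such maps in which the map applied first is some $E_\tau$. Its \emph{duration} is the sum of the times $\tau$. Under {\bf(H1)}, $E_\tau$ is norm continuous for $\tau\ge0$. Under {\bf(H2)}, it is strongly continuous for $\tau\ge0$, and compact and norm continuous for $\tau>0$.

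For bounded $B\subset X_+^2$, the $C^r(B)$ norm is the supremum over $B$ of the norms of the Fr\'echet derivatives of order at most $r$. The maps $S_b$ preserve $X_+^2$ and have derivatives of each order bounded on its bounded subsets. Hence a composition of maps $S_b$ and positive linear maps depends continuously, in $C^r(B)$, on the functions $b\in X_+$ and on the linear factors in operator norm. We refer to this as \emph{continuity of compositions}.

\begin{lemma}\label{pulse}
Suppose {\bf(H1)} or {\bf(H2)}. Let $B\subset X_+^2$ be bounded and $r\ge0$. Every word of duration $T$ is a limit in $C^r(B)$ of maps $P_a$ with $a\in\cA_T$.
\end{lemma}

\begin{proof}
By continuity of compositions, we may assume that all the functions $b$ are smooth and positive. Since $S_b=M_{1/b}S_1M_b$, we may also assume that $S_1$ is the only nonlinear factor.

Let $B_\kappa$ be the $\kappa$-neighborhood of $B$ in $C(\ol\Om;\mathbb C)^2$. For small $\kappa$, all partial compositions of the word are bounded on $B_\kappa$, and every argument passed to $S_1$ satisfies $\operatorname{Re}(u_1+u_2)\ge-\frac12$. The solution maps of \eqref{sys} are holomorphic where they are defined. By Cauchy's estimates, it suffices to prove uniform convergence on $B_\kappa$.

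We imitate each factor on a time interval of its own, with a parameter $h\to0^+$. If $a=\beta'(t)/\beta(t)$, where $\beta>0$ equals $1$ near both ends of the interval, then $w=u/\beta$ solves
$$
\partial_tw_k=L_kw_k-\beta(t)w_k(w_1+w_2).
$$
For $E_\tau$, choose such a $\beta$ on $[0,\tau]$ with $\int\beta\le h$. By Gronwall's inequality, the solution map tends to $E_\tau$ uniformly on bounded sets.

Fix a probability density $\mu\in C_c^\infty(0,1)$. On $[0,h]$, take $\beta=1+h^{-1}\mu(t/h)$ for $S_1$, and take $a=h^{-1}\mu(t/h)\ln b$ and $w=u$ for $M_b$. In the time $s=t/h$, both equations have the form
$$
w_s=hLw+\mu(s)G(w)-hw(w_1+w_2),
$$
where $L=(L_1,L_2)$ and $G(w)$ is $-w(w_1+w_2)$ or $w\ln b$. For $h=0$ the time-one map is $S_1$ or $M_b$. The corresponding trajectories $w^0$ are bounded for the data under consideration. Insert $w^0$ in the variation of constants formula for $h>0$. The error is
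$$
(E_{hs}-I)w^0(0)+\int_0^s(E_{h(s-s')}-I)\mu(s')G(w^0(s'))ds'+O(h).
$$
It tends to zero uniformly for bounded sets of data under {\bf(H1)}, and for precompact sets of data under {\bf(H2)}. By Gronwall's inequality the solution exists and tends to $w^0$, even if its initial datum is changed by $o(1)$.

Under {\bf(H2)}, the sets of data that occur are precompact, because the word begins with some $E_\tau$. We may therefore concatenate these pieces, and the resulting solution maps tend to the word uniformly on $B_\kappa$. Shortening the first interval by $O(h)$ makes the total time exactly $T$ and does not change the limit. Each piece of $a$ vanishes near the ends of its interval, so the periodic extension belongs to $\cA_T$.
\end{proof}

\section{Steering two linear equations by one potential}\label{s3}

In this section, we show that incomparable species can be steered independently. We first introduce finite-dimensional coordinates.

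\begin{definition}
A {\rm frame} of size $n$ consists of a continuous partition of unity $\psi_1,\dots,\psi_n$ on $\ol\Om$ and continuous probability densities $\alpha_j$ supported in closed balls $I_j\subset\Om$, with $\psi_j=1$ on $I_j$. We identify it with the operators
$$
Rw=\Big(\int_\Om\alpha_jw\Big)_{j=1}^n,\qquad Wp=\sum_{j=1}^np_j\psi_j,
$$
which act on pairs componentwise. If $N=1$, we also require that $I_1<\dots<I_n$, and that the $\psi_j$ are affine between consecutive intervals and constant beyond the extreme ones.
\end{definition}

We have $RW=I$. There are frames whose $\psi_j$ have arbitrarily small supports, and along such frames $WR\to I$ uniformly on compact subsets of $X$.

A \emph{register} is a pair $(p,q)$ of numbers, one for each species. We act on finite lists of registers by four kinds of \emph{gates}:
\begin{itemize}
\item \emph{scaling:} replace one register $(p,q)$ by $(c_1p,c_2q)$, where $c_1,c_2>0$;
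\item \emph{splitting:} replace one register by two adjacent copies of it;
\item \emph{merging:} replace two adjacent registers by their sum;
\item \emph{saturation:} replace one register $(p,q)$ by $(p,q)/(1+p+q)$.
\end{itemize}
A \emph{circuit} is a finite composition of gates. A circuit without saturations, or a word without factors $S_b$, is called \emph{linear}. It is a pair of linear maps, one for each species.

\begin{proposition}\label{linear}
Let $L_1,L_2$ be incomparable. Let $(R,W)$ and $(R',W')$ be frames of sizes $n$ and $n'$, let $A=(A_1,A_2)$ be a linear circuit from $n$ to $n'$ registers, and let $\ep>0$. For all admissible $\tau$, there is a linear word $U$ of duration $\tau$ with $\|U-W'AR\|<\ep$.
\end{proposition}

For $\tau\ge0$, let $\cL_\tau$ be the set of operator norm limits of linear words whose durations tend to $\tau$. Then $\cL_\tau\cL_{\tau'}\subset\cL_{\tau+\tau'}$. It suffices to prove that
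\begin{equation}\label{goal}
\operatorname{dist}(W'AR,\cL_\tau)<\ep/2\quad\text{for all admissible }\tau.
\end{equation}
Indeed, we can use \eqref{goal} with a slightly smaller time and append a factor $E_s$ to make the duration exact. This costs little, since $\|E_s\|\le e^{Cs}$ and $E_sW'\to W'$ in norm as $s\to0$.

\begin{proof}[{\bf Proof of Proposition \ref{linear} under (H1)}]
\emph{Step 1: transfers.} All maps $M_b$ belong to $\cL_0$. Let $\alpha,\beta\in X_+$ satisfy $\alpha\beta=0$, and put $b_t=(\sqrt t+\beta)/(\sqrt t+\alpha)$. Then $\sqrt t\,b_t\to\beta$ and $\sqrt t/b_t\to\alpha$ uniformly as $t\to0$. Regarding functions as multiplication operators, we get
\begin{equation}\label{transfer}
b_te^{tL_k}b_t^{-1}=e^{-\delta_kt}\Big[I+(\sqrt t\,b_t)\frac{e^{tK_k}-I}{t}(\sqrt t/b_t)\Big]\longrightarrow I+\beta K_k\alpha
\end{equation}
in norm. So the \emph{transfer} $(I+\beta K_k\alpha)_{k=1,2}$ belongs to $\cL_0$.

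\emph{Step 2: programs.} Consider finitely many distinct points of $\Om$, called \emph{sites}. For a site $x$ and small $h$, let $\varphi_x$ be a continuous probability density supported in $B_h(x)$. Let $0\le\chi_x\le1$ be continuous, equal to $1$ on $B_h(x)$, and supported in $B_{2h}(x)$. Put $\chi=\sum_x\chi_x$. In the state $\sum_x(p_x,q_x)\varphi_x$, we call $(p_x,q_x)$ the \emph{content} of $x$.

The following operators are bounded on $L^1(\Om)^2$ uniformly in $h$. They act on such states as indicated, with an error that tends to zero in $L^1$ as $h\to0$.
\begin{itemize}
\item[(a)] $M_b$ with $b=\sum b_x\chi_x$ multiplies the content of each site $x$ by $b_x\ge0$.
\item[(b)] The transfer $I+c\varphi_yK_k\chi_x$, with $x\ne y$ and $c\ge0$, adds to the $k$th content of $y$ that of $x$ multiplied by $cK_k(y,x)$.
\item[(c)] $M_\chi E_\tau$ multiplies the $k$th content of every site by $e^{-\delta_k\tau}$.
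\end{itemize}
For (c), note that $(e^{\tau K_k}-I)\varphi_x$ is uniformly bounded and $\|\chi\|_{L^1}\to0$. A \emph{program} is a product of these instructions. It belongs to $\cL_\tau$, where $\tau$ is the total time spent in (c).

We claim the following. Fix disjoint sets of input and output sites, and nonnegative matrices $C_1,C_2$ from the former to the latter. For any prescribed accuracy and all admissible $\tau$, there is a program of duration $\tau$ whose action from input contents to output contents is $(C_1,C_2)$ within that accuracy. The program may use additional sites, and all sites except the inputs are initially empty.

To see this, fix an input $x$ and an output $x'$. A \emph{route} is a sequence $x=y_0,y_1,\dots,y_i=x'$ in which consecutive points are distinct and the intermediate points are additional sites. Its weight is the vector
$$
\Big(\prod_jK_1(y_{j+1},y_j),\ \prod_jK_2(y_{j+1},y_j)\Big).
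$$
Apply (b) along the route, and empty each intermediate site by (a) after use. This adds any nonnegative multiple of the weight to the $(x',x)$ entries of the two matrices, and changes nothing else. So these entries can approximate any vector in the closed convex cone $\Gamma$ generated by the weights.

Both kernels are positive near the diagonal and $\Om$ is connected. Hence there is a route with two positive weights through any prescribed additional site. Suppose that $K_2>K_1$ somewhere. By continuity, $K_2(y,y')>K_1(y,y')$ for some distinct $y,y'\in\Om$ that are neither inputs nor outputs. Inserting $j$ round trips between $y$ and $y'$ in a route through $y$ multiplies its $k$th weight by $K_k(y,y')^{2j}$. Letting $j\to\infty$ gives $(0,1)\in\Gamma$. Likewise, $(1,0)\in\Gamma$ if $K_1>K_2$ somewhere.

If the kernels cross, then $\Gamma=[0,\infty)^2$. We can then compensate in advance for a final instruction (c) of any duration, and the claim follows. If the kernels are ordered, say $K_1\le K_2$, incomparability gives $K_1\not\equiv K_2$ and $\delta_1<\delta_2$. Hence $\Gamma\supset\{0\le c_1\le\rho c_2\}$ for some $\rho>0$. A final instruction (c) turns this sector into $\{0\le c_1\le\rho e^{(\delta_2-\delta_1)\tau}c_2\}$. These sectors increase to a dense subset of the quadrant as $\tau\to\infty$, which proves the claim.

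\emph{Step 3: reading.} Fix a finite continuous partition of unity $(\theta_l)$, with no zero member, such that both kernels are positive on each $\supp\theta_l\times\supp\theta_l$. Choose distinct sites in $\Om\cap\{\theta_l>0\}$: an input $x_{kjl}$ for each $k\le2$ and $j\le n$, and an output $y_{kil}$ for each $k\le2$ and $i\le n'$.

Given $u\in X^2$, apply for each $x=x_{kjl}$ the transfer with
$$
\beta=\varphi_x,\qquad\alpha=(1-\chi)\theta_l\alpha_j/K_k(x,\cdot),
$$
and then apply $M_\chi$. These transfers do not interfere, since $1-\chi$ vanishes on the support of every $\varphi_x$. Up to an error $o(1)\|u\|_\infty$ in $L^1$, the result is a state carried by the input sites, in which the $k$th content of $x_{kjl}$ is $\int\theta_l\alpha_ju_k$.

Let $C_k$ have the entry $(A_k)_{ij}$ from $x_{kjl}$ to $y_{kil'}$ for all $l,l'$, and let all its other entries be zero. After the program of Step 2, and up to an arbitrarily small error, the site $y_{kil}$ contains the amount $(A_kRu_k)_i$ of species $k$ and none of the other species.

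\emph{Step 4: writing.} Put $f_k=W'A_kRu_k$. Let $\omega_1,\omega_2\in X_+$ be independent of $h$ and vanish near all output sites. Multiply by the sum of the $\chi_y$ over the output sites. For each $y=y_{kil}$, apply the transfer with
$$
\beta=\beta_y:=\omega_k\theta_l\psi_i'/K_k(\cdot,y),\qquad\alpha=\chi_y,
$$
where the $\psi_i'$ belong to the second frame. Finally, multiply by a fixed function that vanishes near the output sites and equals $1$ on the supports of the $\beta_y$. For small $h$, the combined effect on species $k$ is
$$
w\mapsto\sum_y\beta_yK_k(\chi_y^2w),
$$
which is bounded from $L^1$ to $X$ uniformly in $h$. Thus we obtain $(\omega_1f_1,\omega_2f_2)$, with an error in the sup norm that is an arbitrarily small multiple of $\|u\|_\infty$.

\emph{Step 5: filling the holes.} We now choose the $\omega_k$ so that $(f_1,f_2)$ can be recovered. They will equal $1$ outside disjoint balls $B_\rho(y)\subset\Om$ around the output sites. Fix one such $y$ and put $\kappa_k=K_k(y,y)$. Exchanging the roles of the species in this ball if necessary, assume that $\vartheta:=\kappa_1/\kappa_2\le1$.

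Choose continuous $0\le\zeta,\zeta'\le1$ with disjoint supports in $B_\rho(y)$, such that $\zeta=1$ near $y$ and $\zeta'=1$ on some ball. Choose continuous probability densities $\alpha'$ supported in $\{\zeta'=1\}$, and $\alpha''$ supported in $B_\rho(y)\setminus\supp(\zeta+\zeta')$. In $B_\rho(y)$, set
$$
\omega_1=1-\zeta-\vartheta\zeta',\qquad\omega_2=1-\zeta-\zeta'.
$$
The transfer $I+\kappa_1^{-1}\zeta K_k\alpha'$ adds $((1-\vartheta)\zeta f_1,0)$ to $(\omega_1f_1,\omega_2f_2)$. The transfer $I+\kappa_2^{-1}(\zeta+\zeta')K_k\alpha''$ then adds $(\zeta+\zeta')(\vartheta f_1,f_2)$. The total is $(f_1,f_2)$. Both statements hold up to errors that tend to zero as $\rho\to0$, uniformly for $\|u\|_\infty\le1$, because the kernels are continuous and the $f_k$ form a bounded equicontinuous family.

We fix first $\rho$, then the accuracy of the program, then $\tau$ and the program, and last $h$. This proves \eqref{goal}.
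\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{linear} under (H2)}]
Assume $d_1<d_2$. The Neumann heat kernel $G_t(x,y)$ is continuous, positive and symmetric on $\ol\Om\times\ol\Om$. For $x,y$ in a fixed compact subset of $\Om$ and $0<t\le1$,
\begin{equation}\label{heat}
\big|G_t(x,y)-(4\pi t)^{-N/2}e^{-|x-y|^2/4t}\big|\le Ce^{-c/t}.
\end{equation}
This standard estimate follows from the maximum principle, since the difference has zero initial data and exponentially small Neumann data.

\emph{Step 1: reduction to matrices.} A \emph{configuration} is a finite list of distinct points of $\Om$, in increasing order if $N=1$. A \emph{hop} of duration $t$ from $(x_j)$ to $(y_i)$ is the pair of matrices $(G_{d_kt}(y_i,x_j))_{ij}$, $k=1,2$. Consider products of hops and of nonnegative diagonal matrices common to both species. A pair of matrices is \emph{realizable in time $\tau$} if it is a limit of such products whose total durations tend to $\tau$. Realizability is preserved under products and limits.

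If $(C_1,C_2)$ is realizable in time $\tau$ from $(x_j)$ to $(y_i)$, then for each $t>0$ the pair
\begin{equation}\label{sandwich}
w\mapsto\sum_{i,j}G_{d_kt}(\cdot,y_i)(C_k)_{ij}\,(e^{tL_k}w)(x_j),\qquad k=1,2,
\end{equation}
belongs to $\cL_{\tau+2t}$. Indeed, replace the diagonal matrix $(b_j)$ at each configuration $(z_j)$ of the product by a function in $X_+$ tending weakly to $\sum b_j\delta_{z_j}$. Each such function stands between two heat operators, so the kernels of the resulting words converge uniformly.

\emph{Step 2: scalings.} Given vectors $e_j\in\R^N$, hop from $(x_j)$ to $(x_j+\sqrt t\,e_j)$ and back, in time $t$ each way, and multiply by $(4\pi t)^N$. By \eqref{heat}, the limit as $t\to0$ is diagonal, with entries $d_k^{-N}e^{-|e_j|^2/2d_k}$. As $e_j$ varies, the ratio of the entry for $k=1$ to that for $k=2$ takes every value in $(0,(d_2/d_1)^N]$. Since $d_2/d_1>1$, repetition gives arbitrary positive ratios. Hence every pair of positive diagonal matrices is realizable in time $0$. In particular, we may normalize the rows or columns of a hop separately for each species.

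\emph{Step 3: the other linear gates.} Add to a configuration a point $y$ close to $x_j$, and hop from the old configuration to the new one. By \eqref{heat}, as $t\to0$ the row of $x_i$ is dominated by its $i$th entry, and the row of $y$ by its $j$th entry. After normalization of the rows, the limit copies the register at $x_j$ to $y$. The reverse hop, with normalized columns, merges the registers at $y$ and $x_j$. A hop to a subconfiguration, with normalized rows, deletes registers.

By copying and deleting we can move a register a short distance. The permitted distance is uniform while the moving point stays in a compact subset of $\Om$ that avoids the other points. So a register can be moved along any path avoiding the others. It follows that every linear circuit is realizable in time $0$, between any configurations of the right sizes. If $N\ge2$, registers can also be permuted, and so every pair of nonnegative matrices is realizable.

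The identity is realizable in any time $\tau>0$. Indeed, a hop of duration $\tau/i$ from a configuration to itself equals $I+O(e^{-ci})$ after normalization, and its $i$th power tends to $I$ as $i\to\infty$.

\emph{Step 4: reading and writing.} Fix $t>0$. The functional $w\mapsto\int\alpha_je^{tL_k}w$ is a norm limit of Riemann sums with nodes in $I_j$. These sums are formed by scalings and merges of adjacent registers. Similarly, $p\mapsto e^{tL_k}W'p$ is a norm limit of Riemann sums $\sum_ic_i(W'p)(y_i)G_{d_kt}(\cdot,y_i)$.

The map $p\mapsto((W'p)(y_i))_i$ is realizable. For $N\ge2$ this was shown in Step 3. For $N=1$ it is obtained by copying registers and repeatedly inserting a convex combination of two neighbors between them. To insert one, split both neighbors, scale the two inner copies and merge them.

By \eqref{sandwich}, we have $E_tW'ARE_t\in\cL_{\tau+2t}$ for every $\tau>0$. As $t\to0$, $E_tW'\to W'$ in norm. Also $RE_t\to R$ in norm, because $G_t$ is symmetric and $e^{tL_k}\alpha_j\to\alpha_j$ in $L^1$. Hence $W'AR\in\cL_\tau$.
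\end{proof}

\section{Universality}\label{s4}

In this section, we pass from linear circuits to arbitrary order-preserving maps and prove Theorem \ref{thmB}.

\begin{proposition}\label{circuit}
Let $L_1,L_2$ be incomparable. Let $(R,W)$ be a frame of size $n$, and let $\cC$ be a circuit from $n$ to $n$ registers. Let $B\subset X_+^2$ be bounded, $r\ge0$ and $\ep>0$. For all admissible $T$, there is $a\in\cA_T$ with
$$
\|P_a-W\circ\cC\circ R\|_{C^r(B)}<\ep .
$$
\end{proposition}

\begin{proof}
Write $\cC=A^l\Sigma^l\cdots A^1\Sigma^1A^0$, with linear circuits $A^i$ and saturations $\Sigma^i$. For each $i$, choose a frame $(R^i,W^i)$ whose size is the number of registers on which $\Sigma^i$ acts. In any frame, $Wp=p_j$ on $I_j$. Hence $\Sigma^i=R^iS_{b_i}W^i$, where $b_i$ is the member of the partition of unity that corresponds to the saturated register. Therefore
$$
W\cC R=(WA^lR^l)\,S_{b_l}\,(W^lA^{l-1}R^{l-1})\cdots S_{b_1}\,(W^1A^0R).
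$$
By Proposition \ref{linear}, each bracket is close in norm to a linear word of duration $T/(l+1)$. By continuity of compositions, $W\cC R$ is close in $C^r(B)$ to a word of duration $T$. Now apply Lemma \ref{pulse}.
\end{proof}

We give lists of registers the competitive order, so that larger means larger $p_j$ and smaller $q_j$.

\begin{proposition}\label{monotone}
Every smooth order-preserving self-map of $(0,\infty)^{2n}$ is a limit of circuits in $C^\infty_{\rm loc}$. Every continuous one is a locally uniform limit of circuits.
\end{proposition}

\begin{proof}
Let $\cN$ be the class of smooth maps between open orthants that are $C^\infty_{\rm loc}$ limits of circuits. It is closed under composition and under such limits. Its members may be applied to any block of adjacent registers.

\emph{Step 1: arithmetic.} By scaling and merging, $\cN$ contains the \emph{recombinations}
$$
(p,q),(p',q')\mapsto(c_1p+c_1'p',\ c_2q+c_2'q'),
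$$
where the coefficients are nonnegative and $c_k+c_k'>0$. Scaling by $(1,M)$, saturating, and scaling by $(M,1)$ gives $(Mp,Mq)/(1+p+Mq)$. Letting $M\to\infty$, and arguing symmetrically, we obtain the \emph{divisions}
$$
(p,q)\mapsto(p/q,1),\qquad(p,q)\mapsto(1,q/p).
$$
By splitting, dividing one copy and recombining, we also obtain $(p,q)\mapsto(p,1)$ and $(p,q)\mapsto(1,q)$.

Say that the register $(s,1)$ carries the \emph{signal} $s$. By the maps just found, a register $(p,q)$ can be unpacked into the two adjacent signals $p$ and $1/q$, in either order. Conversely, two adjacent signals $s,s'$ can be packed into the register $(s,1/s')$. Packing, and then unpacking in the opposite order, exchanges them. Thus signals can be copied, permuted and discarded at will.

Call a smooth function $f:(0,\infty)^d\to(0,\infty)$ \emph{computable} if the map $(p_j,q_j)_{j\le d}\mapsto(f(p),1)$ belongs to $\cN$. Coordinates and positive constants are computable. Suppose that $f$ and $g$ are computable. Then so is $f+g$, by recombination, and so is $fg$, by dividing $(f,1/g)$. So is $(1/f+1/g)^{-1}$, by recombining $(1,1/f)$ with $(1,1/g)$ and dividing.

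Unpacking turns the competitive order into the componentwise order on $2n$ signals. It therefore suffices to approximate each positive nondecreasing function $F$ on $(0,\infty)^d$ by computable functions.

\emph{Step 2: uniform approximation.} Let $F$ be continuous and let $Q\subset(0,\infty)^d$ be compact. Put $t_i=\min_QF+i\ep$. For each $i\geq0$ with $t_{i+1}\le\max_QF$, set
$$
Q^-=Q\cap\{F\le t_i\},\qquad Q^+=Q\cap\{F\ge t_{i+1}\}.
$$
No point of $Q^-$ lies above a point of $Q^+$. By compactness, there is a finite set $Z\subset(0,\infty)^d$ such that the open orthants $\{s:s_j>c_j\text{ for all }j\}$, $c\in Z$, cover $Q^+$ and their closures miss $Q^-$. For integers $M\geq1$, the function
$$
g(s)=\sum_{c\in Z}\Big(\sum_{j=1}^d(c_j/s_j)^M\Big)^{-1}
$$
is computable by Step 1. As $M\to\infty$, it tends uniformly to $\infty$ on $Q^+$ and to $0$ on $Q^-$. So $g_i=(1+1/g)^{-1}$ is computable, takes values in $(0,1)$, and is close to $1$ on $Q^+$ and to $0$ on $Q^-$. For large $M$, the computable function $t_0+\ep\sum_ig_i$ is within $2\ep$ of $F$ on $Q$.

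\emph{Step 3: derivatives.} Let $F$ be smooth, and let computable functions $f_i$ tend to $F$ locally uniformly. For a mollifier $\rho\ge0$ on $\R^d$, put
$$
f^\rho(s)=\int f(e^{y_1}s_1,\dots,e^{y_d}s_d)\rho(y)dy .
$$
Each $f_i^\rho$ is computable, since its Riemann sums are computable and converge in $C^\infty_{\rm loc}$. Moreover $f_i^\rho\to F^\rho$ in $C^\infty_{\rm loc}$, because derivatives can be moved onto $\rho$. Finally, $F^\rho\to F$ in $C^\infty_{\rm loc}$ as $\rho$ concentrates at the origin. Hence $F$ is computable.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmB}}]
Every $P_a$ preserves the order, so (2) for two-point sets implies (1).

Assume (1). For a sufficiently fine frame, $WR\cF WR$ is within $\ep/3$ of $\cF$ on $Q$. The map $R\cF W$ is a continuous order-preserving self-map of $(0,\infty)^{2n}$. By Proposition \ref{monotone}, it is within $\ep/3$ of a circuit on the compact set $R(Q)$. Since $\|W\|=1$ for the sup norms, Proposition \ref{circuit} gives (2).
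\end{proof}

\section{Global dynamics}\label{s5}

In this section, we first treat the dominant case and then draw the dynamical consequences of Section \ref{s4}.

\begin{proof}[{\bf Proof of Theorem \ref{thmA}}]
Let $w$ solve $w_t=L_1w+w(a-w)$ with a large constant as initial datum. Then $w(t+T)\le w(t)$. For $C\ge1$, $Cw$ is a supersolution of the single-species equation of either species. Hence both components of any nonnegative solution of \eqref{sys} are bounded by a multiple of $w$. We distinguish two cases.

Suppose first that $\int_\Om w(nT)\to0$. Then $K_1w(t)\to0$ uniformly. The time average $a_T$ of $a$ satisfies $a_T\le\delta_1$, since otherwise the inequality $w_t\ge w(a-\delta_1-w)$ would keep $w$ away from zero on an open set. Therefore $\tilde w=w\exp(-\int_0^t(a-a_T)ds)$ satisfies $\tilde w_t\le o(1)-c\tilde w^2$ uniformly in $x$. So $w\to0$ uniformly, and (1) holds.

Otherwise $\inf w>0$, because some power of $K_1$ has a strictly positive kernel. Consider a solution with $u_1(0)\not\equiv0$. After one period $u_1$ is positive, so we may assume that $u_1(0)>0$ and $u_2(0)\le Cu_1(0)$. Both components solve linear equations with the same potential $a-u_1-u_2$. Dominance and comparison give
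$$
u_2(t)\le Ce^{-(\delta_2-\delta_1)t}u_1(t).
$$
Thus $\partial_tu_1\ge L_1u_1+u_1(a-(1+C)u_1)$, and so $u_1\ge cw$ for small $c>0$. This proves (2) if $\delta_1<\delta_2$.

If $\delta_1=\delta_2$, then $q_0:=(K_1-K_2)1$ is nonnegative and not identically zero. The ratio $\rho=u_2/u_1$ solves
$$
u_1\rho_t=K_2(u_1\rho)-\rho K_2u_1-\rho(K_1-K_2)u_1 .
$$
Fix $t_0$ and put $M=\max\rho(t_0)$. For $t\ge t_0$, the function $z=M-\rho$ is nonnegative and satisfies $z_t\ge cK_2z-Cz+cMq_0$, with constants independent of $t_0$. Some power of $K_2$ has a strictly positive kernel, so $z(t_0+1)\ge c'M$. Hence $\max\rho$ decays exponentially, and (2) holds.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmC}}]
\emph{Step 1: a model map.} Following the idea of Smale \cite{Sm}, identify $\R^n$ with the hyperplane $\{\sum_jY_j=0\}$ of $\R^{n+1}$. Write $Y=y+s\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, and set
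$$
\hat F(y+s\mathbf 1)=F(y)+Ms\mathbf 1 .
$$
Every entry of $D\hat F$ equals $M/(n+1)+O(1)$. So $\hat F$ preserves the componentwise order for large $M$. We fix $M$ below, in terms of $F$ and $r$ only.

Take a frame of size $n+1$. On the open set where all entries of $Ru_1$ are positive, use the coordinates
$$
u=\Theta(y,s,z)=(We^Y+z_1,\ 1+z_2),\qquad z\in Z:=\ker R\times X,
$$
where exponentials and logarithms act componentwise. Let $V'$ be a closed ball containing $V$ in its interior. Choose $\kappa\in(0,1)$ so small that $\Theta$ maps
$$
\mathcal O=\{y\in V',\ |s|\le\kappa,\ \|z\|\le\kappa\}
$$
to functions with a common positive lower bound.

Apply Proposition \ref{monotone} to the order-preserving map $(p,q)\mapsto(e^{\hat F(\ln p)},\mathbf 1)$, and then apply Proposition \ref{circuit}. For any $\eta>0$ and all admissible $T$, we obtain $a\in\cA_T$ such that
\begin{equation}\label{model}
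\Theta^{-1}P_a\Theta(y,s,z)=(F(y),Ms,0)+f(y,s,z),\qquad\|f\|_{C^{r+1}(\mathcal O)}<\eta .
\end{equation}

\emph{Step 2: an invariant graph.} Multiply $f=(f^y,f^s,f^z)$ by a fixed smooth function of $y$ that is supported in $V'$ and equals $1$ near $V$. We may then regard $f$ as defined for all $y\in\R^n$, with norm $O(\eta)$.

Let $\mathcal G$ be the closed ball of radius $\kappa$ in $C^{r,1}(\R^n;\R\times Z)$. By interpolation, it is complete in the sup norm. For $g=(g^s,g^z)\in\mathcal G$, put $F_g=F+f^y(\cdot,g(\cdot))$. For small $\eta$, this is a diffeomorphism of $\R^n$, and the $C^{r-1,1}$ norms of $DF_g$ and $DF_g^{-1}$ are bounded in terms of $F$ and $r$. The graph of $g$ is invariant if $g$ is a fixed point of
$$
\mathcal Tg=\Big(M^{-1}\big[g^s\circ F_g-f^s(\cdot,g(\cdot))\big],\ f^z(\cdot,g(\cdot))\circ F_g^{-1}\Big).
$$
By the chain rule, there is $C_0=C_0(F,r)\ge1$ such that
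$$
\|\mathcal Tg\|_{C^{r,1}}\le\frac{C_0}M\|g\|_{C^{r,1}}+O(\eta),\qquad
\|\mathcal Tg-\mathcal T\tilde g\|_\infty\le\Big(\frac1M+O(\eta)\Big)\|g-\tilde g\|_\infty .
$$
Take $M>2C_0$, and then $\eta$ small. The map $\mathcal T$ is a contraction of $\mathcal G$, and its fixed point satisfies $\|g\|_{C^{r,1}}=O(\eta)$. The maps $\iota(y)=\Theta(y,g(y))$ and $\tilde F=F_g$ have the required properties.

\emph{Step 3: attraction.} If $F$ preserves the order, take $\hat F=F$ and a frame of size $n$, and omit the variable $s$. Let $(y',z')$ be the image of a point $(y,z)$ with $y$ near $V$ and $\|z\|\le\kappa$. Comparing it with the image of $(y,g(y))$ gives
$$
\|z'-g(y')\|\le O(\eta)\|z-g(y)\|,
$$
which is the asserted attraction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmD}}]
Each argument below uses only that $P_a$ is close to a given map in $C^2(B)$, for a bounded set $B$. This is an open condition on $a$ in the sup norm.

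(1) Apply Proposition \ref{circuit} with $n=r=1$, $B=\{0\le u_1,u_2\le9\}$ and the circuit $(p,q)\mapsto(8p,2q)/(1+p+q)$. Write $P_a=(P_1,P_2)$ and $(c_1,c_2)=(8,2)$. The $k$th components of both maps vanish when $u_k=0$. So the mean value theorem gives
\begin{equation}\label{excl}
\Big\|P_k(u)-\frac{c_kRu_k}{1+Ru_1+Ru_2}\Big\|_\infty\le\ep\|u_k\|_\infty,\qquad u\in B.
\end{equation}
Let $B'=\{u\in B:\max u_k\le2\min u_k\text{ for }k=1,2\}$. On $B'$, the error in \eqref{excl} is a relative error of at most $19\ep$. For small $\ep$, therefore, $B'$ is invariant, and along positive orbits in $B'$ the ratio $Ru_2/Ru_1$ is divided by at least $3$ in each period. So $u_2\to0$ along these orbits.

Let $Q_k$ be the Poincar\'e map of species $k$ alone. By comparison and \eqref{excl}, $P_k(u)\le Q_k(u_k)$ and $Q_k(9s)\le sQ_k(9)\le8.5s$ for $s\ge1$. Hence every orbit eventually stays in $B$. If $u_1(0)\not\equiv0$, some iterate $u$ satisfies $u\succeq(\min u_1,9)\in B'$ with $\min u_1>0$. By comparison, $u_2\to0$.

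For constants $0<w\le\frac12$, \eqref{excl} gives $P_1(w,1)\ge w$ and $Q_2(w)\ge w$. The persistence statements follow by monotonicity. Exchanging $c_1$ and $c_2$ exchanges the winner.

(2) Choose an increasing diffeomorphism $\phi$ of $\R$, equal to the identity outside a compact set, with $\phi(\pm1)=\pm1$ and $\phi'(\pm1)=\frac12$. Let $n=n_1+\dots+n_l$. Let $F$ apply $\phi$ to every coordinate of $\R^n$, and then permute the coordinates by disjoint cycles of lengths $n_1,\dots,n_l$. This map preserves the order.

Consider the point that has $+1$ in one position of the $i$th cycle and $-1$ in all other positions. It has least period $n_i$, and the derivative of $F^{n_i}$ there has spectral radius $2^{-n_i}$. The $l$ orbits obtained in this way are distinct. By \eqref{model} without the variable $s$, $\Theta^{-1}P_a\Theta$ can be made arbitrarily $C^1$ close to $(y,z)\mapsto(F(y),0)$ near these orbits. They persist, with their least periods and their linear stability, by the implicit function theorem and the upper semicontinuity of the spectrum.

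(3) Let $F$ be a diffeomorphism of $\R^2$ that equals the identity outside a compact set and has a Smale horseshoe in the interior of $V$. Every diffeomorphism $C^1$ close to $F$ has a nearby invariant set on which it is conjugate to the horseshoe \cite[Theorem 18.2.1]{KH}. Apply Theorem \ref{thmC} with $r=1$.
\end{proof}

\section{Effects of the dispersal rate}\label{s6}

In this section, we prove Theorem \ref{thmE}. Write $Kw=\int_\Om J(\cdot-y)w(y)dy$ and $L^D=D(K-I)$.

\begin{proof}[{\bf Proof of Theorem \ref{thmE}}]
(1) We use Kingman's convexity argument \cite{Ki}. The function $e^{nDT}(\Phi_a^D)^n1$ is the value at time $nT$ of the solution of $w_t=DKw+aw$ with $w(0)=1$. At each $x$, it is a power series in $D$ with nonnegative coefficients. Its logarithm is therefore convex and nondecreasing in $\ln D$. These properties pass to
$$
D-\lambda_1^D(a)=\lim_{n\to\infty}\frac1{nT}\max_x\ln\big(e^{nDT}(\Phi_a^D)^n1\big)(x).
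$$

For the other two parts, fix $T>0$, a compact interval $I\subset(0,\infty)$, and a nonzero polynomial $\Pi(D)=\sum_{j=2}^ic_jD^j$ with $c_j\ge0$. We claim that
\begin{equation}\label{poly}
D-T^{-1}\ln\Pi(D)\ \text{ is a uniform limit on $I$ of functions }\lambda_1^D(a),\ a\in\cA_T.
\end{equation}

Choose three sites $0,1,2$, with functions $\varphi_j,\chi_j$ as in Section \ref{s3}, all supported in one ball of small radius $\rho$. To \emph{send from $j$ to $j'$ with weight $c$} means to apply $I+cJ(0)^{-1}D\varphi_{j'}K\chi_j$. Define an operator $U_D$ as follows.
\begin{itemize}
\item Apply $e^{TL^D}$, multiply by $\chi_0$, send from $0$ to $1$ with weight $1$, and multiply by $\chi_1$.
\item For $j=2,\dots,i$ in turn, let $x$ be the occupied one of the sites $1,2$ and let $x'$ be the other. Send from $x$ to $0$ with weight $c_j$, send from $x$ to $x'$ with weight $1$, and multiply by $\chi_0+\chi_{x'}$.
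\item Multiply by $\chi_0$.
\end{itemize}
The first stage is the compact operator $w\mapsto J(0)^{-1}D\varphi_1K(\chi_0^2e^{TL^D}w)$, so $U_D$ is compact. For $w\ge0$, we have pointwise
$$
U_Dw=(1+o(1))\,\Pi(D)\,\varphi_0\int_\Om\chi_0^2\,e^{TL^D}w\qquad\text{as }\rho\to0,
$$
uniformly in $w$ and in $D\in I$. Thus $U_D$ lies between two nearly equal multiples of a positive operator of rank one. Since $\int\chi_0^2e^{TL^D}\varphi_0\to e^{-DT}$, we get $\spr(U_D)\to e^{-DT}\Pi(D)$ uniformly on $I$.

The multipliers in \eqref{transfer} and the environments in Lemma \ref{pulse} do not depend on $D$, and both limits are uniform for $D\in I$. The proof of that lemma applies with the quadratic term omitted. Hence, for fixed $\rho$, $U_D$ is a norm limit of period maps $\Phi_a^D$ with $a\in\cA_T$, uniformly on $I$. The spectral radius is continuous at compact operators, and $\{U_D:D\in I\}$ is compact in norm. This proves \eqref{poly}.

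(2) On $\ln I$, approximate $\psi$ by a finite maximum $\max_j(\alpha_js+\beta_j)$ with slopes $\alpha_j\ge0$. Put
$$
\Pi(D)=\sum_je^{T\beta_j}D^{\lfloor T\alpha_j\rfloor+2}.
$$
Then $T^{-1}\ln\Pi(D)=\max_j(\alpha_j\ln D+\beta_j)+O(1/T)$ on $I$, and \eqref{poly} gives the result.

(3) Let $n_j=4^jn_0$ for $j=1,\dots,l$, where $n_0$ is a large integer, and put $\Pi(D)=2\sum_{j=1}^l(eDT/n_j)^{n_j}$. Then
$$
e^{-DT}\Pi(D)=2\sum_{j=1}^le^{-n_jH(DT/n_j)},\qquad H(s)=s-1-\ln s .
$$
We have $H(1)=0$, and $H\ge H(\frac12)>0$ outside $(\frac12,2)$. So $e^{-DT}\Pi(D)$ is at least $2$ at each point $D=n_j/T$. For large $n_0$, it is at most $\frac12$ at each point $D=2n_j/T$. By \eqref{poly}, there is $a\in\cA_T$ for which $\lambda_1^D(a)$ is negative at the former points and positive at the latter. These points alternate, which completes the proof.
\end{proof}

\end{document}
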